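\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}

\begin{document}
\title{Boundedness and positivity without iteration\\
in the Neumann problem for (super-)fast diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Using two Moser iterations, Tao and Winkler recently derived upper and lower estimates
for solutions of the Neumann problem for $u_t=\nabla\cdot(u^{m-1}\nabla u)$, $m<1$,
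in smooth bounded domains. We give short proofs of both estimates, and of the resulting
existence theorem for nonnegative data, in the full parameter range and without iteration.
The starting point is the classical inequality $u_t\le \frac{u}{(1-m)t}$.
It reduces the lower estimate to two integrations by parts at a fixed time.
The first controls the minimum of $u$ by its median, and the second controls the median.
\end{abstract}

\section{Introduction}\label{intro}

We study the problem
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 u_t=\na\cdot(u^{m-1}\na u), \qquad & x\in\Om,\ t>0,\\[1mm]
 \frac{\pa u}{\pa\nu}=0, & x\in\pO,\ t>0,\\[1mm]
 u(x,0)=u_0(x), & x\in\Om.
 \end{array}\right.
\end{equation}
Throughout, $\Om\subset\R^n$, $n\ge1$, is a bounded domain with smooth boundary,
and $m\in(-\infty,1)$. The diffusivity $u^{m-1}$ is small where $u$ is large, and singular
where $u$ vanishes. The basic task in a theory of (\ref{0}) is therefore to show that solutions
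leave both of these regions at once.

In the Cauchy and Dirichlet problems for this equation, solutions may lose all their mass in finite
time, and for sufficiently small $m$ integrable data admit no solution at all (\cite{V}, \cite{DK}).
Under Neumann conditions mass cannot escape, and the picture is different.
For $0<m\le\frac{n-2}{n}$, Hui and Kim \cite{HK} constructed positive solutions of problems with
nonnegative boundary flux for data in $L^s$, $s>\frac{n(1-m)}{2}$; see also \cite{Hui} for very
fast diffusion. For $m<0$, Iacobelli, Patacchini and Santambrogio \cite{IPS} obtained
instantaneous two-sided bounds in convex domains and on the torus, provided that suitable powers of
both $u_0$ and $\frac1{u_0}$ are integrable. Tao and Winkler \cite{TW} then treated all $m<1$,
allowed $u_0$ to vanish on large sets, and gave rates. In \cite{IPS} and \cite{TW}, both the upper
and the lower bounds come from Moser iterations.

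\medskip\noindent
{\bf The results of Tao and Winkler.}\quad
Our purpose is to give a shorter proof of the three main results of \cite{TW}, which we now state
with the numbering used there. All constants may depend on $\Om$.

\begin{defi}\label{ds}
 Let $0\le u_0\in L^1(\Om)$. A function
 $u\in C^0([0,\infty);L^1(\Om))\cap C^{2,1}(\bom\times(0,\infty))$ is a
 {\em locally smooth $L^1$-continuous solution} of (\ref{0}), or briefly a {\em solution}, if
 $u(\cdot,0)=u_0$, and if for $t>0$ it is positive in $\bom$ and satisfies the first two lines of
 (\ref{0}) pointwise.
\end{defi}

\begin{prop}\label{prop_ex}
 Let $s\ge1$ satisfy $s>\frac{n(1-m)}{2}$, and let $0\le u_0\in L^s(\Om)$, $u_0\not\equiv0$.
 Then (\ref{0}) has exactly one solution $u$. If $u_{0j}\in C^\infty(\bom)$ are positive in $\bom$
 and converge to $u_0$ in $L^s(\Om)$, then the associated solutions $u_j$ converge to $u$ in
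 $C^0_{loc}([0,\infty);L^1(\Om))$ and in $C^{2,1}_{loc}(\bom\times(0,\infty))$.
\end{prop}

The upper estimate is as follows. The further assumption $p>1-m$ of \cite{TW} will not be needed.

\begin{theo}\label{theo_up}
 Let $s\ge1$ satisfy $s>\frac{n(1-m)}{2}$, and let $p\in(s,\infty]$. There is
 $\Gamma^\star=\Gamma^\star(m,s,p)>0$ such that for all $u_0$ as in Proposition \ref{prop_ex} and
 all $t>0$,
 \begin{equation}\label{up}
  \|u(\cdot,t)\|_{L^p(\Om)}
  \le\Gamma^\star\|u_0\|_{L^s(\Om)}^{\frac{2s+n(m-1)s/p}{2s+n(m-1)}}\,
  t^{-\frac{n(1-s/p)}{2s+n(m-1)}}+\Gamma^\star\|u_0\|_{L^s(\Om)},
 \end{equation}
 where $s/p:=0$ if $p=\infty$.
\end{theo}

The central result is the lower estimate. For $\vt>0$ and $\xi>0$, let
\begin{equation}\label{zeta}
 \zeta_\vt(\xi):=\left\{\begin{array}{ll}
 \xi^{-\frac{(n-2)\vt}{n}} \qquad & \mbox{if } n\ge3,\\[1mm]
 1+\ln_+\frac1\xi & \mbox{if } n=2,\\[1mm]
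 1 & \mbox{if } n=1,
 \end{array}\right.
\end{equation}
where $\ln_+:=\max\{\ln,0\}$.

\begin{theo}\label{theo_low}
 Let $0<q\le1\le r<\infty$ with $q<r$. There is $\Gamma_\star=\Gamma_\star(m,q,r)>0$ such that for
 every nonnegative $u_0\in L^1(\Om)\cap\bigcup_{s>n(1-m)/2}L^s(\Om)$ with $u_0\not\equiv0$, and
 for all $t>0$,
 \begin{equation}\label{low}
  \Big\|\frac1{u(\cdot,t)}\Big\|_{L^\infty(\Om)}
  \le\Gamma_\star\,\zeta^\star\cdot\Big(t^{-\frac1{1-m}}+\frac1{\|u_0\|_{L^q(\Om)}}\Big),
  \qquad
  \zeta^\star:=\zeta_{\frac{qr}{r-q}}\Big(\frac{\|u_0\|_{L^q(\Om)}}{\|u_0\|_{L^r(\Om)}}\Big).
 \end{equation}
\end{theo}

\noindent
If $u_0\notin L^r(\Om)$, we read $\zeta^\star$ as $+\infty$ when $n\ge2$ and as $1$ when $n=1$.

\medskip\noindent
{\bf Method of proof and related work.}\quad
By scaling and comparison, solutions satisfy
\begin{equation}\label{BC0}
 \na\cdot(u^{m-1}\na u)=u_t\le\frac{u}{(1-m)t}.
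\end{equation}
This inequality goes back to Aronson and B\'enilan \cite{AB} and to B\'enilan and Crandall
\cite{BC}, and it appears for Neumann problems in \cite{HK}. It is not used in \cite{TW}.

For Theorem \ref{theo_low}, we fix $t$ and read (\ref{BC0}) as an elliptic inequality.
Dividing it by $u$, as in Moser's logarithmic estimate \cite{Moser}, we find that the pressure
$P=u^{m-1}$ satisfies $-\Delta P\le\frac1t$ and $\io|\na\sqrt P|^2\le\frac Ct$. This bounds the
minimum of $u$ from below in terms of its median. Testing (\ref{BC0}) by $(k^{1-m}-u^{1-m})_+$
then bounds the median from below, at the cost of one factor $\zeta^\star$.
Neither step distinguishes between $m>0$, $m=0$ and $m<0$.

For Theorem \ref{theo_up}, we adapt the Green function method of Bonforte and V\'azquez \cite{BV},
which Bonforte, Ibarrondo and Ispizua \cite{BII} applied to Dirichlet problems with $0<m<1$.
The idea of combining (\ref{BC0}) with a time average in order to avoid iteration is taken from
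these works. We average $u^s$ rather than $u^m$, which admits $m\le0$, and we use the Neumann heat
semigroup in place of the Green function.

The level set estimate (\ref{level}) and the approximation argument of Section \ref{sect4} follow
\cite{TW}, where a median also occurs in the proof of a Poincar\'e inequality. We prove all that we
take from there. The outside results we use are classical: the inequalities of Poincar\'e, Sobolev
and Trudinger, the heat semigroup estimate (\ref{heat}), and existence and regularity for uniformly
parabolic equations.

\medskip\noindent
{\bf Remark.}\quad
i) In \cite{TW}, Theorem \ref{theo_low} is deduced from Lemma 3.4 of that paper, in which the two
summands carry the factors $(\zeta^\star)^{1+n(1-m)}$ and $(\zeta^\star)^{n(1-m)}$. The argument
below gives the first power of $\zeta^\star$ in both, as the theorem asserts.

\noindent
ii) We do not revisit the supplementary statements of \cite{TW} on weak solutions and on optimality.

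\section{Upper bounds. Monotonicity and averaging in time}\label{sect2}

We begin with the standard $L^1$ comparison principle.

\begin{lem}\label{lem_comp}
 If $u$ and $v$ are solutions with initial data $u_0$ and $v_0$, then
 \[
  \io(u-v)_+(\cdot,t)\le\io(u_0-v_0)_+\qquad\mbox{for all }t>0.
 \]
\end{lem}
\begin{proof}
 The function $h:=\int_v^u\sigma^{m-1}d\sigma$ has the sign of $u-v$, and satisfies
 $(u-v)_t=\Delta h$ and $\frac{\pa h}{\pa\nu}=0$. Hence for $t>0$ and $\eps>0$,
 \[
  \io(u-v)_t\,\min\Big\{\frac{h_+}{\eps},1\Big\}=-\frac1\eps\int_{\{0<h<\eps\}}|\na h|^2\le0.
 \]
 Letting $\eps\searrow0$ gives $\int_{\{u>v\}}(u-v)_t\le0$. So the locally Lipschitz function
 $0<t\mapsto\io(u-v)_+$ is nonincreasing, and it is continuous at $t=0$ by Definition \ref{ds}.
\end{proof}

We call a solution {\em regular} if it is continuous and positive on $\bom\times[0,\infty)$.
Regular solutions are bounded, by comparison with constants. For each $\gamma\in\R$, the product
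rule gives
\begin{equation}\label{id}
 u^{\gamma-1}u_t=\na\cdot(u^{\gamma+m-2}\na u)-(\gamma-1)\,u^{\gamma+m-3}|\na u|^2.
\end{equation}

\begin{lem}\label{lem_mon}
 Let $u$ be a regular solution. Then $\io u^\gamma(\cdot,t)$ is nonincreasing in $t\ge0$ if
 $\gamma\ge1$, and nondecreasing if $0<\gamma\le1$. Moreover, $t^{-\frac1{1-m}}u(x,t)$ is
 nonincreasing in $t>0$ for each $x\in\bom$, that is,
 \begin{equation}\label{BC}
  u_t\le\frac{u}{(1-m)t}\qquad\mbox{in }\bom\times(0,\infty).
 \end{equation}
\end{lem}
\begin{proof}
 The first claim follows by integrating (\ref{id}) over $\Om$. For $\lambda>1$, the function
 $\lambda^{-\frac1{1-m}}u(x,\lambda t)$ is a solution with initial data
 $\lambda^{-\frac1{1-m}}u_0\le u_0$. By Lemma \ref{lem_comp} it lies below $u$, which is the second
 claim.
\end{proof}

Both of our estimates pass from integrals to pointwise values through the same linear inequality.

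\begin{lem}\label{lem_lin}
 There is $\kappa_1>0$ such that if $0\le w\in C^2(\bom)$ satisfies $\frac{\pa w}{\pa\nu}=0$ on
 $\pO$ and $-\Delta w\le A$ in $\Om$ with a constant $A$, then
 \[
  \|w\|_{L^\infty(\Om)}\le A\sigma+\kappa_1\big(1+\sigma^{-\frac n2}\big)\io w
  \qquad\mbox{for all }\sigma>0.
 \]
\end{lem}
\begin{proof}
 The Neumann heat semigroup preserves order and constants, and satisfies
 \begin{equation}\label{heat}
  \|e^{\sigma\Delta}f\|_{L^\infty(\Om)}\le\kappa_1\big(1+\sigma^{-\frac n2}\big)\|f\|_{L^1(\Om)}
  \qquad\mbox{for all $\sigma>0$ and $f\in L^1(\Om)$}
 \end{equation}
 with some $\kappa_1>0$ (\cite[Section 2.4]{Davies}). The claim follows, because
 \[
  w=e^{\sigma\Delta}w+\int_0^\sigma e^{\tau\Delta}(-\Delta w)\,d\tau\le e^{\sigma\Delta}w+A\sigma.
  \qedhere
 \]
\end{proof}

We apply this to a time average of $u^s$.

\begin{lem}\label{lem_up}
 Let $s\ge1$ satisfy $s>\beta:=\frac{n(1-m)}{2}$, and let $\theta:=\frac{n}{2(s-\beta)}$.
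 There is $\Gamma_1=\Gamma_1(m,s)>0$ such that every regular solution satisfies, with
 $K:=\|u_0\|_{L^s(\Om)}$,
 \[
  \|u(\cdot,t)\|_{L^\infty(\Om)}\le\Gamma_1\big(K^{\frac s{s-\beta}}t^{-\theta}+K\big)
  \qquad\mbox{for all }t>0.
 \]
\end{lem}
\begin{proof}
 Write $M(t):=\|u(\cdot,t)\|_{L^\infty(\Om)}$, fix $t>0$, and let
 \[
  w:=\frac2t\int_{t/2}^t u^s(\cdot,\tau)\,d\tau.
 \]
 By Lemma \ref{lem_mon} we have $\io w\le K^s$ and $w\ge c_1u^s(\cdot,t)$, where
 $c_1:=2^{-\frac s{1-m}}$. With $\gamma:=s+1-m>s\ge1$, the identity (\ref{id}) gives
 $\Delta u^s\ge\frac s\gamma(u^\gamma)_t$. Integrating this in time, we obtain
 $-\Delta w\le\frac2tM(\frac t2)^{s+1-m}$. Thus for each $\eps>0$, Lemma \ref{lem_lin} with
 $\sigma:=\eps tM(\frac t2)^{m-1}$ yields
 \begin{equation}\label{absorb}
  c_1M(t)^s\le2\eps M(\tfrac t2)^s+\kappa_1K^s+\kappa_1(\eps t)^{-\frac n2}K^sM(\tfrac t2)^\beta.
 \end{equation}
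 Now let $B(t):=K^{\frac s{s-\beta}}t^{-\theta}+K$ and $N:=\sup_{t>0}\frac{M(t)}{B(t)}$. Since $u$
 is bounded and $B\ge K>0$, the number $N$ is finite. By definition,
 \[
  M(\tfrac t2)\le2^\theta NB(t),\qquad K^s\le B(t)^s
  \qquad\mbox{and}\qquad t^{-\frac n2}K^s\le B(t)^{s-\beta}.
 \]
 Dividing (\ref{absorb}) by $B(t)^s$ and taking the supremum over $t>0$, we get
 \[
  c_1N^s\le2^{1+\theta s}\eps N^s+\kappa_1+\kappa_1\eps^{-\frac n2}2^{\theta\beta}N^\beta.
 \]
 We choose $\eps$ so that $2^{1+\theta s}\eps=\frac{c_1}2$. Since $\beta<s$, it follows that $N$ is
 bounded in terms of $m$, $s$ and $\Om$.
\end{proof}

\section{Lower bounds. Positivity through the median}\label{sect3}

We use the Poincar\'e and Sobolev inequalities in the following form. The short derivation is in
the appendix.

\begin{lem}\label{lem_emb}
 There are $\kappa_2>0$ and $\kappa_3>0$ such that for all $f\in W^{1,2}(\Om)$, $b\ge0$ and $\eta>0$,
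 \begin{align}
  \big|\{f^2\le b\}\big|\ge\tfrac{|\Om|}2
  &\quad\Longrightarrow\quad \io f^2\le\kappa_2b+\kappa_2\io|\na f|^2,\label{poi}\\
  \big|\{f^2\ge b\}\big|\ge\eta
  &\quad\Longrightarrow\quad b\le\kappa_3\,\zeta_1(\eta)\io\big(f^2+|\na f|^2\big).\label{sob}
 \end{align}
\end{lem}

In the rest of this section, $u$ is a regular solution and $t>0$ is fixed. We write $u$ for
$u(\cdot,t)$, and we let $d>0$ be a median of this function:
\[
 \big|\{u\le d\}\big|\ge\frac{|\Om|}2\qquad\mbox{and}\qquad\big|\{u\ge d\}\big|\ge\frac{|\Om|}2.
\]
The first step controls the minimum of $u$ by $d$.

\begin{lem}\label{lem_min}
 There is $\Gamma_2=\Gamma_2(m)>0$ such that
 \[
  \Big\|\frac1u\Big\|_{L^\infty(\Om)}\le\Gamma_2\Big(t^{-\frac1{1-m}}+\frac1d\Big).
 \]
\end{lem}
\begin{proof}
 Let $P:=u^{m-1}$. From (\ref{id}) with $\gamma=0$ and from (\ref{BC}),
 \begin{equation}\label{press}
  -\Delta P+\frac4{1-m}\big|\na\sqrt P\big|^2=(1-m)\frac{u_t}u\le\frac1t.
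 \end{equation}
 As $\frac{\pa P}{\pa\nu}=0$, integration gives $\io|\na\sqrt P|^2\le\frac{(1-m)|\Om|}{4t}$.
 Since $P\le d^{m-1}$ on $\{u\ge d\}$, we can apply (\ref{poi}) to $f=\sqrt P$ and find that
 \[
  \io P\le\kappa_2d^{m-1}+\frac{\kappa_2(1-m)|\Om|}{4t}.
 \]
 By (\ref{press}) we also have $-\Delta P\le\frac1t$, so Lemma \ref{lem_lin} with $\sigma=1$ shows
 that
 \[
  \Big\|\frac1u\Big\|_{L^\infty(\Om)}^{1-m}=\|P\|_{L^\infty(\Om)}\le\frac1t+2\kappa_1\io P.
 \]
 Combining the last two inequalities proves the lemma.
\end{proof}

The second step controls $d$ by any superlevel set of positive measure.

\begin{lem}\label{lem_med}
 There is $\Gamma_3=\Gamma_3(m)>0$ such that whenever $\delta>0$ and $\eta>0$ satisfy
 $|\{u\ge\delta\}|\ge\eta$,
 \[
  \frac1d\le\Gamma_3\,\zeta_1(\eta)\Big(t^{-\frac1{1-m}}+\frac1\delta\Big).
 \]
\end{lem}
\begin{proof}
 Define a level $k$ and two Lipschitz functions by
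 \[
  k:=\min\bigg\{\delta,\Big(\frac{2(1-m)^2t}{\kappa_2}\Big)^{\frac1{1-m}}\bigg\},\qquad
  f:=\sqrt{\min\{u,k\}},\qquad \varphi:=(k^{1-m}-u^{1-m})_+.
 \]
 We integrate by parts, and use (\ref{BC}) and $u\varphi\le k^{1-m}f^2$:
 \[
  4(1-m)\io|\na f|^2=(1-m)\int_{\{u<k\}}\frac{|\na u|^2}u
  =\io\varphi\,\na\cdot(u^{m-1}\na u)\le\frac{k^{1-m}}{(1-m)t}\io f^2.
 \]
 By the choice of $k$, this implies that
 \begin{equation}\label{rev}
  \io|\na f|^2\le\frac1{2\kappa_2}\io f^2.
 \end{equation}
 Since $f^2\le d$ on $\{u\le d\}$, (\ref{poi}) and (\ref{rev}) give
 $\io f^2\le\kappa_2d+\frac12\io f^2$. Hence $\io f^2\le2\kappa_2d$, and then $\io|\na f|^2\le d$ by
 (\ref{rev}). Finally, $f^2=k$ on $\{u\ge\delta\}$, so that (\ref{sob}) yields
 \[
  k\le\kappa_3(2\kappa_2+1)\,\zeta_1(\eta)\,d.
 \]
 In view of the definition of $k$, this is the claim.
\end{proof}

It remains to find such a superlevel set.

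\begin{lem}\label{lem_low}
 Let $0<q\le1\le r<\infty$ with $q<r$. There is $\Gamma_\star=\Gamma_\star(m,q,r)>0$ such that
 (\ref{low}) holds for all regular solutions and all $t>0$.
\end{lem}
\begin{proof}
 Let $\xi:=\|u_0\|_{L^q(\Om)}/\|u_0\|_{L^r(\Om)}$ and $\delta:=(2|\Om|)^{-\frac1q}\|u_0\|_{L^q(\Om)}$.
 By Lemma \ref{lem_mon} and the H\"older inequality,
 \[
  \|u_0\|_{L^q(\Om)}^q\le\io u^q
  \le\frac12\|u_0\|_{L^q(\Om)}^q+\|u_0\|_{L^r(\Om)}^q\,\big|\{u\ge\delta\}\big|^{\frac{r-q}r},
 \]
 and thus
 \begin{equation}\label{level}
  \big|\{u\ge\delta\}\big|\ge\eta:=2^{-\frac r{r-q}}\,\xi^{\frac{qr}{r-q}}.
 \end{equation}
 Lemmas \ref{lem_min} and \ref{lem_med} now give
 \[
  \Big\|\frac1u\Big\|_{L^\infty(\Om)}
  \le\Gamma_2\big(1+\Gamma_3\zeta_1(\eta)\big)\Big(t^{-\frac1{1-m}}+\frac1\delta\Big).
 \]
 This implies (\ref{low}), because (\ref{zeta}) and $\eta\le|\Om|$ show that
 $0<\zeta_1(|\Om|)\le\zeta_1(\eta)\le c\,\zeta^\star$ with some $c=c(n,q,r)>0$.
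\end{proof}

\section{General initial data. Proof of the main results}\label{sect4}

We need two facts from the theory of uniformly parabolic equations (\cite{Amann}, \cite{LSU},
\cite{Lieberman}).
\begin{itemize}
 \item[(A)] For each $u_0\in C^\infty(\bom)$ that is positive in $\bom$, the problem (\ref{0}) has a
 regular solution.
 \item[(B)] Given $L>1$ and $0<\tau<T$, there are $\alpha\in(0,1)$ and $C>0$ such that
 $\|u\|_{C^{2+\alpha,1+\alpha/2}(\bom\times[\tau,T])}\le C$ for every solution with
 $\frac1L\le u\le L$ in $\Om\times(\frac\tau2,\infty)$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop_ex}]
 Uniqueness follows from Lemma \ref{lem_comp}. Let $(u_{0j})_{j\in\N}$ be any sequence as in the
 statement. Such sequences exist by mollification and addition of small constants. Let $u_j$ be the
 regular solutions from (A). By Lemma \ref{lem_comp}, they converge in $L^1(\Om)$, uniformly in
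 $t\ge0$, to some $u\in C^0([0,\infty);L^1(\Om))$ with $u(\cdot,0)=u_0$.

 The norms of $u_{0j}$ in $L^s(\Om)$ and $L^1(\Om)$ converge to those of $u_0$, which are positive.
 The same holds in $L^q(\Om)$ for $0<q<1$, because $|a^q-b^q|\le|a-b|^q$ for $a,b\ge0$. Hence for
 each $\tau>0$, Lemma \ref{lem_up} and Lemma \ref{lem_low} with $(q,r)=(\frac12,1)$ provide $L>1$
 such that $\frac1L\le u_j\le L$ in $\Om\times(\frac\tau2,\infty)$ for all $j$. By (B) and the
 Arzel\`a--Ascoli theorem, $u_j\to u$ in $C^{2,1}_{loc}(\bom\times(0,\infty))$. So $u$ is positive
 for $t>0$ and is a solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_up}]
 Let $K:=\|u_0\|_{L^s(\Om)}$, and let $\beta$ and $\theta$ be as in Lemma \ref{lem_up}. By the
 approximation in Proposition \ref{prop_ex}, the estimate of that lemma holds for $u$, and so does
 the bound $\|u(\cdot,t)\|_{L^s(\Om)}\le K$ from Lemma \ref{lem_mon}. Therefore
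 \[
  \|u(\cdot,t)\|_{L^p(\Om)}\le K^{\frac sp}\,\|u(\cdot,t)\|_{L^\infty(\Om)}^{1-\frac sp}
  \le\Gamma_1^{1-\frac sp}\Big(K^{\frac{s-\beta s/p}{s-\beta}}\,t^{-\theta(1-\frac sp)}+K\Big),
 \]
 which is (\ref{up}) because $2\beta=n(1-m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_low}]
 Fix $s\ge1$ with $s>\frac{n(1-m)}2$ and $u_0\in L^s(\Om)$. Choose positive
 $u_{0j}\in C^\infty(\bom)$ converging to $u_0$ in $L^s(\Om)$, and also in $L^r(\Om)$ if
 $u_0\in L^r(\Om)$. By Lemma \ref{lem_low}, each $u_j$ satisfies (\ref{low}), and by Proposition
 \ref{prop_ex} the left-hand sides converge to that for $u$. The right-hand sides converge too if
 $u_0\in L^r(\Om)$ or $n=1$. In the remaining case $\zeta^\star=+\infty$, and there is nothing to
 prove.
\end{proof}

\section{Appendix. Proof of Lemma \ref{lem_emb}}

For (\ref{poi}), let $\bar f:=\frac1{|\Om|}\io f$. On $\{f^2\le b\}$ we have
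$\bar f^2\le2b+2(f-\bar f)^2$. Averaging over this set gives
$|\Om|\bar f^2\le2|\Om|b+4\io(f-\bar f)^2$, and so
\[
 \io f^2=|\Om|\bar f^2+\io(f-\bar f)^2\le2|\Om|b+5\io(f-\bar f)^2.
\]
The Poincar\'e inequality $\io(f-\bar f)^2\le C\io|\na f|^2$ now gives (\ref{poi}).

For (\ref{sob}), we may assume by homogeneity that $\io(f^2+|\na f|^2)=1$. The embedding theorems of
Sobolev and Trudinger (\cite[Chapters 4 and 8]{AF}, \cite{Trudinger}) provide $C>0$ and $a>0$,
depending only on $\Om$, for which the last inequality in each of the following lines holds:
\[
 \begin{array}{ll}
  \displaystyle \eta\,b^{\frac n{n-2}}\le\io|f|^{\frac{2n}{n-2}}\le C \qquad & \mbox{if } n\ge3,\\[3mm]
  \displaystyle \eta\,e^{ab}\le\io e^{af^2}\le C & \mbox{if } n=2,\\[3mm]
  \displaystyle b\le\|f\|_{L^\infty(\Om)}^2\le C & \mbox{if } n=1.
 \end{array}
\]
In each line the first inequality follows from $|\{f^2\ge b\}|\ge\eta$. Solving for $b$ gives
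$b\le\kappa_3\zeta_1(\eta)$ with a suitable $\kappa_3=\kappa_3(\Om)$. \qed

\end{document}
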